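\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\sinc}{\operatorname{sinc}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\DE}{\textsf{Distinct Elements}}

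\title{Sharp asymptotics for the distinct elements problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An urn holds $k$ colored balls, and the number of colors is to be estimated within an additive error $\Delta$ from draws with replacement. We determine the sample complexity up to absolute constant factors for every $1\le\Delta\le k/2$. This removes the $\log\log k$ gap left by Wu and Yang near $\Delta=\sqrt k$, and it covers errors arbitrarily close to $k/2$. We also determine the leading constant when $\Delta=o(\sqrt k)$ and when $\sqrt k\le\Delta=o(k)$. In particular, error $\sqrt k$ takes $(\pi+o(1))k$ draws.

The constant is governed by the harmonic measure of an explicit plane region, which closes up around the origin when the number of draws reaches $\pi k$.
\end{abstract}

\tableofcontents

\section{The \DE{} problem}
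\label{sec:intro}

This paper concerns the following question.
\begin{quote}
\emph{How many random draws from an urn of $k$ colored balls does it take to learn the number of colors up to a given additive error?}
\end{quote}
Statisticians meet this question when counting the species in a finite population \cite{Goodman49,BF93}, and database systems meet it when counting the distinct values in a column \cite{CCMN00}. Wu and Yang \cite{WY18} answered it up to constant factors for most accuracies. Their bounds do not match when the error is near $\sqrt k$ or is a large fraction of $k$. We close both gaps, and we replace orders of magnitude by exact asymptotics over most of the range.

\subsection{Main results}

We use the formulation of \cite{WY18}. Estimators know $k$ and may be randomized.

\begin{definition}
\label{def:sample}
For an integer $\Delta\ge1$, let $n^*(k,\Delta)$ be the least number of draws with replacement from which some integer-valued estimator $\hat C$ attains $\PP[|\hat C-C|\ge\Delta]\le0.1$ on every urn of $k$ balls. Here $C$ is the number of colors in the urn.
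\end{definition}

No draws are needed if $\Delta>k/2$. The first theorem covers all other values of $\Delta$.

\begin{theorem}
\label{thm:order}
Let $d=k-2\Delta+1$. Uniformly over integers $1\le\Delta\le k/2$,
\[
n^*(k,\Delta)\asymp
\begin{cases}
k\log\dfrac{ek}{\Delta^2}, & \Delta\le\sqrt k,\\[2ex]
\dfrac{k}{\log k}\log\dfrac k\Delta, & \sqrt k\le\Delta\le k/4,\\[2ex]
\sqrt d+\dfrac{d^2}{k\log(2+d^3/k^2)}, & k/4\le\Delta\le k/2.
\end{cases}
\]
\end{theorem}

To describe the leading constant, let $\D$ be the open unit disk. For a sampling ratio $\lambda=n/k$, put
\begin{equation}
\kappa(z)=e^{-\lambda(1-z)},\qquad K_\lambda=\kappa(\overline\D)\subset\D\cup\{1\}.
\label{eq:K}
\end{equation}
Let $\omega(\lambda)$ be the \emph{harmonic measure} of $K_\lambda$ at the origin, that is, the probability that planar Brownian motion started at $0$ meets $K_\lambda$ before the unit circle. Set $\omega(0)=0$. When $\lambda\ge\pi$, the set $K_\lambda$ contains the circle $|w|=e^{-\lambda}$, so $\omega(\lambda)=1$. The next lemma is proved in Appendix~\ref{app:aux}.

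\begin{lemma}
\label{lmm:omega}
The function $\omega$ is an increasing $1$-Lipschitz bijection from $[0,\pi]$ onto $[0,1]$. On this interval,
$\frac{\lambda}{1+\lambda^2}\vee\frac\lambda\pi\le\omega(\lambda)\le\lambda$.
\end{lemma}

\begin{theorem}
\label{thm:sharp}
\textup{(a)} Uniformly over $1\le\Delta\le\sqrt k$,
\[
n^*(k,\Delta)=k\log\frac{k}{\Delta^2}+O(k).
\]
\textup{(b)} If $k\to\infty$ and $\sqrt k\le\Delta=o(k)$, then
\[
n^*(k,\Delta)=(1+o(1))\,k\;\omega^{-1}\!\left(\frac{2\log(k/\Delta)}{\log k}\right).
\]
\end{theorem}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{cccc}
\toprule
$\Delta$ & Wu and Yang \cite{WY18} & This paper & Estimator\\
\midrule
$[1,\sqrt k]$ & $\Theta\big(k\log\frac{k}{\Delta^2}\big)$ if $\Delta\le\frac{\sqrt k}{(\log k)^\delta}$
 & $k\log\frac k{\Delta^2}+O(k)$ & \S\ref{sec:sinc}\\
$[\sqrt k,k^{1/2+o(1)}]$ & $\Omega(k)$, $O\big(k\log\frac{\log k}{1\vee\log(\Delta^2/k)}\big)$
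 & $(\pi+o(1))k$ & \S\ref{sec:sinc}\\
$k^{1-\gamma/2}$ & $\Theta(k)$ & $(\omega^{-1}(\gamma)+o(1))k$ & \S\ref{sec:carleman}\\
$[k^{1-o(1)},o(k)]$ & $\Theta\big(\frac k{\log k}\log\frac k\Delta\big)$
 & $(2+o(1))\frac k{\log k}\log\frac k\Delta$ & \S\ref{sec:carleman}\\
$[k/4,k/2]$ & $O\big(\frac k{\log k}\big)$, not matched
 & $\Theta\big(\sqrt d+\frac{d^2}{k\log(2+d^3/k^2)}\big)$ & \S\ref{sec:test}\\
\bottomrule
\end{tabular}
\caption{The sample complexity $n^*(k,\Delta)$. Here $\delta>0$ and $\gamma\in(0,1)$ are fixed, and $d=k-2\Delta+1$.}
\label{tab:main}
\end{table}

Table~\ref{tab:main} lists the main cases. We single out three consequences.
\begin{description}
\item[A threshold at $\pi k$:] We have $n^*(k,\lceil\sqrt k\rceil)=(\pi+o(1))k$. With $(\pi-\delta)k$ draws, the best error exceeds $\sqrt k$ by a power of $k$. The sample complexity is superlinear exactly when $\Delta=o(\sqrt k)$.
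\item[Barely nontrivial accuracy:] For $\Delta=(\frac12-\epsilon)k$ with $k^{-1/3+\delta}\le\epsilon\le\frac14$, the sample complexity is of order $\epsilon^2k/\log k$. Once $d\le k^{2/3}$, it is of order $\sqrt d$, the time needed to see a collision among $d$ colors.
\item[Sampling without replacement:] In that model the sample complexity is of order $k\wedge n^*(k,\Delta)$ for every $\Delta$, and the constant $2$ in the fourth row is unchanged (Corollary~\ref{cor:without}).
\end{description}

The proofs also give the exponent of the minimax mean squared error. Let $R^*(k,\lambda)$ be the smallest worst-case value of $\E(\hat C-C)^2$ for real-valued estimators based on $\Poi(\lambda k)$ draws. For fixed $\lambda>0$ and all large $k$,
\begin{equation}
\frac{k^{2-\omega(\lambda)}}{\log^8k}\lesssim R^*(k,\lambda)\le4k^{2-\omega(\lambda)}\quad(\lambda<\pi),
\qquad R^*(k,\lambda)\asymp ke^{-\lambda}\quad(\lambda\ge\pi).
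\label{eq:mse}
\end{equation}
We do not determine the power of the logarithm in \eqref{eq:mse}. We also leave open the leading constant of $n^*$ when $\Delta/\sqrt k$ has a limit in $(0,1)$ or when $\Delta\asymp k$.

\subsection{Related work}
\label{sec:related}

\paragraph{Statistics literature}
Unbiased estimation of the number of classes goes back to Goodman \cite{Goodman49}; see \cite{BF93} for a survey. The estimators of \cite{WY18} are linear and come from polynomial approximation and interpolation at the integers. We keep their linear form and their bias--variance framework.

After \cite{WY18}, the closest work is that of Polyanskiy and Wu \cite{PW19}. They treat the Bernoulli model, a form of sampling without replacement in which each ball is seen with probability $p$. They show that the optimal normalized error is $k^{-\frac12(\frac p{1-p}\wedge1)}$ up to logarithmic factors. Sampling with replacement is less informative, so their upper bound does not apply to $n^*$, and \eqref{eq:mse} shows that the exponent is different. The two transitions also have different causes. In the Bernoulli model the analogue of $K_\lambda$ is a disk, which reaches the origin at $p=\frac12$. The set $K_\lambda$ never contains the origin, but surrounds it from $\lambda=\pi$ on.

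From \cite{PW19}, and from the earlier work of Polyanskiy, Suresh and Wu \cite{PSW17}, we take the idea of turning the problem into an extremal problem for holomorphic functions. We also take the use of $\exp(-A\frac{1+w}{1-w})$ to build priors. Related duality methods appear in \cite{JPW20,Eriksson26}. Our other analytic tools are classical: the continuation formula of Carleman, Goluzin and Krylov \cite{Aizenberg93}, and the Ohsawa--Takegoshi extension theorem \cite{OT87}.

\paragraph{Computer science literature}
Multiplicative error was treated in \cite{CCMN00}. For additive error at most $(\frac12-\delta)k$, Raskhodnikova, Ron, Shpilka and Smith \cite{RRSS09} proved a lower bound of $k^{1-o(1)}$ by matching moments of integer-valued random variables. The order $k/\log k$ for a small fixed ratio $\Delta/k$ comes from the work of Valiant and Valiant \cite{VV11}; see also \cite{WY19,WY18}. Recently Kayal, Magniez, Sen and Szab\'o \cite{KMSS26} made the construction of \cite{RRSS09} more efficient, and they refer to $k/\log k$ as the optimal order. Our contribution in the third case of Theorem~\ref{thm:order} is the dependence on $d$, in both directions and down to $d=1$.

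The two-term form of that case resembles the rate of tolerant identity testing \cite{CJKL22}. The test in Section~\ref{sec:test} uses a statistic whose mean grows linearly and then saturates. This device is used, with Chebyshev or Fej\'er polynomials, in support size testing \cite{FH25,Wang26,BGY26}.

\subsection{Organization}
Section~\ref{sec:ub} constructs the estimators and Section~\ref{sec:lb} proves the lower bounds. Section~\ref{sec:table} deduces Theorems~\ref{thm:order} and~\ref{thm:sharp} and the bounds \eqref{eq:mse}. Appendix~\ref{app:model} compares sampling models, and Appendix~\ref{app:aux} proves two analytic lemmas.

\subsection{Notations}
Logarithms are natural, $\T=\partial\D$, $\ii=\sqrt{-1}$, and $\sinc y=(\sin y)/y$. We write $\wedge$ and $\vee$ for minimum and maximum, and $x_\pm=(\pm x)\vee0$. The constants implied by $\lesssim$, $\gtrsim$, $\asymp$ and $O(\cdot)$ in theorems and proofs are absolute, and $c,c_0,c_1,\dots$ are positive absolute constants. The Poisson kernel of the disk is $P(w)=\re\frac{1+w}{1-w}$. Finally, $E_\lambda=\{s:|s-\lambda|\le\lambda\}$, so that $K_\lambda=\{e^{-s}:s\in E_\lambda\}$.

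\section{Linear estimators via analytic continuation}
\label{sec:ub}

We work in the \emph{Poisson model}, in which the number of draws is $\Poi(\lambda k)$. If color $i$ has $k_i\ge1$ balls, it is drawn $N_i\sim\Poi(\lambda k_i)$ times, independently over $i$. The \emph{fingerprint} $\Phi_m$ counts the colors drawn exactly $m$ times.

An estimator \emph{errs} if $|\hat C-C|\ge\Delta$. Given $(k,\Delta)$, call $\lambda$ \emph{feasible} if some integer-valued estimator errs with probability at most $0.09$ on every urn. Call $\lambda$ \emph{infeasible} if every real-valued estimator errs with probability at least $1/4$ on some urn. A standard comparison, recalled in Appendix~\ref{app:model}, gives
\begin{equation}
\begin{aligned}
\lambda\text{ feasible}&\ \Longrightarrow\ n^*(k,\Delta)\le\lambda k+10\sqrt{\lambda k}+1,\\
\lambda\text{ infeasible}&\ \Longrightarrow\ n^*(k,\Delta)\ge\lambda k-10\sqrt{\lambda k}.
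\end{aligned}
\label{eq:depoisson}
\end{equation}
If a real-valued estimator has mean squared error at most $R$, then its nearest integer errs with probability at most
\begin{equation}
R/(\Delta-\tfrac12)^2\le4R/\Delta^2.
\label{eq:round}
\end{equation}

\subsection{A risk bound for linear estimators}

A bounded real sequence $(h_m)_{m\ge0}$ defines the estimator
\begin{equation}
\tilde C=\sum_{m\ge1}(h_0-h_m)\Phi_m=\sum_{i=1}^C(h_0-h_{N_i}).
\label{eq:linear}
\end{equation}

\begin{prop}
\label{prop:linear}
Suppose that $N\sim\Poi(\lambda j)$ satisfies $|\E h_N-\ind{j=0}|\le b$ for all integers $j\ge0$, and $\E h_N^2\le v$ for all integers $j\ge1$. Then $\E(\tilde C-C)^2\le4k^2b^2+kv$.
\end{prop}
\begin{proof}
The last sum in \eqref{eq:linear} has $C\le k$ independent terms. Each has mean within $2b$ of $1$ and variance at most $v$.
\end{proof}

To choose $h$ we use the identity
\begin{equation}
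\E z^N=\kappa(z)^j,\qquad N\sim\Poi(\lambda j).
\label{eq:pgf}
\end{equation}
It gives an unbiased estimator of $w^j$, of modulus at most one, for each $w\in K_\lambda$. The target $\ind{j=0}$ is the value of $w^j$ at $w=0$. So the task is to continue a holomorphic function from $K_\lambda$ to the origin.

\subsection{An unbiased estimator above the threshold}
\label{sec:sinc}

For $\lambda\ge\pi$ it is enough to average over the circle $|w|=e^{-\lambda}$.

\begin{theorem}
\label{thm:sinc}
For $\lambda\ge\pi$, the estimator
\[
\tilde C=\sum_{m\ge1}\Phi_m+\sum_{l\ge1}\frac{(-1)^{l+1}}{2l+1}\Big(\frac\pi\lambda\Big)^{2l}\Phi_{2l}
\]
is unbiased and has variance at most $ke^{-\lambda+\pi^2/\lambda}$. For $\lambda=\pi$, its variance is at most $0.08k$.
\end{theorem}
\begin{proof}
This is \eqref{eq:linear} with $h_m=\frac1{2\pi}\int_{-\pi}^\pi(\ii t/\lambda)^m\dd t$. Indeed, $h_m=0$ for odd $m$, and $h_{2l}=(-1)^l(\pi/\lambda)^{2l}/(2l+1)$. For $N\sim\Poi(\lambda j)$, identity \eqref{eq:pgf} gives
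\[
\E h_N=\frac{e^{-\lambda j}}{2\pi}\int_{-\pi}^\pi e^{\ii jt}\dd t=\ind{j=0},
\qquad
\E h_N^2\le\E(\pi/\lambda)^{2N}=e^{-j(\lambda-\pi^2/\lambda)}.
\]
The first claim follows from Proposition~\ref{prop:linear}. Now let $\lambda=\pi$. For $j\ge2$,
\[
\E h_N^2\le\E\frac2{(N+1)(N+2)}\le\frac2{(\pi j)^2}<0.06.
\]
For $j=1$, we use $h_m^2\le1/25$ for even $m\ge4$ and obtain
\[
\E h_N^2\le e^{-\pi}\Big(1+\frac{\pi^2}{18}+\frac{\cosh\pi-1-\pi^2/2}{25}\Big)<0.077.\qedhere
\]
\end{proof}

\begin{remark}[Comparison with interpolation]
The interpolation estimator of \cite{WY18} is built from $\prod_{l\le M}(1-j/l)$, where $M\asymp\log k$ for fixed $\lambda$. The linear coefficient of this polynomial has size $\log M\sim\log\log k$. Here it is replaced by $\sinc(\pi j)=\prod_{l\ge1}(1-j^2/l^2)$. The zeros at the negative integers do nothing for the bias, but they cancel the harmonic sum.
\end{remark}

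\subsection{Harmonic measure and Carleman's formula}
\label{sec:carleman}

Let $0<\lambda<\pi$. Then $\kappa$ is injective near $\overline\D$, so $K_\lambda$ is bounded by an analytic Jordan curve that meets $\T$ only at $1$. The set $\Omega_\lambda=\D\setminus K_\lambda$ contains $0$. It is connected, because its preimage under $s\mapsto e^{-s}$ is the right half-plane with the disjoint disks $E_\lambda+2\pi\ii\mathbb Z$ removed. Its complement is connected, so it is simply connected.

We use basic facts about harmonic measure, for which see \cite{GM05}. Let $u_\lambda$ be the bounded harmonic function on $\Omega_\lambda$ with boundary values $1$ on $\partial K_\lambda\setminus\{1\}$ and $0$ on $\T\setminus\{1\}$. Then $u_\lambda(0)=\omega(\lambda)$ and $u_\lambda(\bar w)=u_\lambda(w)$. Extended by $1$ on $K_\lambda\setminus\{1\}$, the function $u_\lambda$ is continuous and superharmonic on $\D$.

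Let $\mu$ be the exit distribution from $\Omega_\lambda$ of Brownian motion started at $0$. It has no atom at $1$, and $\mu(\partial K_\lambda)=\omega(\lambda)$. If $f$ is bounded and holomorphic on $\Omega_\lambda$ and continuous on $\overline{\Omega_\lambda}\setminus\{1\}$, then
\begin{equation}
f(0)=\int f\dd\mu.
\label{eq:meanvalue}
\end{equation}
Only the part of this integral over $\partial K_\lambda$ can be estimated through \eqref{eq:pgf}. Following Carleman, Goluzin and Krylov, we damp the other part with a holomorphic weight.

\begin{theorem}
\label{thm:carleman}
For $0<\lambda<\pi$ and every $k$, some estimator of the form \eqref{eq:linear} satisfies $\E(\tilde C-C)^2\le4k^{2-\omega(\lambda)}$ on every urn.
\end{theorem}
\begin{proof}
Write $\omega=\omega(\lambda)$. Let $\psi$ be holomorphic on $\Omega_\lambda$ with $\re\psi=u_\lambda$ and $\psi(0)=\omega$. By Schwarz reflection, $\psi$ is continuous on $\overline{\Omega_\lambda}\setminus\{1\}$. The function $Q=k^{(\psi-\omega)/2}$ is bounded, and $Q(0)=1$. Away from the point $1$, its modulus is $k^{-\omega/2}$ on $\T$ and $k^{(1-\omega)/2}$ on $\partial K_\lambda$. Define
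\[
h_m=\re\int_{\partial K_\lambda}\big(\kappa^{-1}(w)\big)^mQ(w)\dd\mu(w),
\]
where $\kappa^{-1}$ maps $\partial K_\lambda$ onto $\T$. Then $|h_m|\le\omega k^{(1-\omega)/2}$. Let $N\sim\Poi(\lambda j)$. By \eqref{eq:pgf}, and by \eqref{eq:meanvalue} applied to $w^jQ(w)$,
\[
\E h_N=\re\int_{\partial K_\lambda}w^jQ\dd\mu=\ind{j=0}-\re\int_\T w^jQ\dd\mu.
\]
The last integral has modulus at most $(1-\omega)k^{-\omega/2}$. Proposition~\ref{prop:linear} bounds the mean squared error by $(4(1-\omega)^2+\omega^2)k^{2-\omega}\le4k^{2-\omega}$.
\end{proof}

\subsection{A weighted collision test}
\label{sec:test}

When $\Delta$ is close to $k/2$, it will be enough to tell very few colors from very many.

\begin{theorem}
\label{thm:test}
There are absolute constants $\beta,\epsilon_0>0$ and $d_0\in\mathbb N$ with the following property. Let $d_0\le d\le\epsilon_0k$, and put
\[
D=\frac{d^3}{k^2},\qquad L=1+\frac12\log(1\vee D),\qquad n=\beta\Big(\sqrt d+\frac{d^2}{kL}\Big).
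\]
Then $\Poi(n)$ draws suffice to test $C\le d$ against $C>k-d$ with both error probabilities at most $0.09$.
\end{theorem}
\begin{proof}
Define
\[
q_m=\frac{(-L)^mm!}{(2m+1)!},\qquad g(0)=0,\quad g(m)=m(1-q_{m-1})\ \ (m\ge1),\qquad T=\sum_ig(N_i).
\]
For $N\sim\Poi(x)$ we have $\E q_N=e^{-x}\sinc\sqrt{Lx}$, and hence $\E g(N)=x(1-e^{-x}\sinc\sqrt{Lx})$. The elementary bounds $\sinc y\ge1-y^2/6$ and $|\sinc y|\le1-(1\wedge y^2)/7$ give
\begin{equation}
\tfrac17x(1\wedge Lx)\le\E g(N)\le2x(1\wedge Lx).
\label{eq:gmean}
\end{equation}
Since $(2m+1)!\ge4^m(m!)^2$, we have $(m+1)|q_m|\le(L/2)^m/m!\le e^{L/2}$. Thus $|g(m)-m|\le e^{L/2}$ for all $m$. For $x\ge1$ this gives $\var g(N)\le2x+2e^L\le4e^Lx$. Since $g(0)=g(1)=0$, it also gives $g(m)^2\le8e^Lm(m-1)$, so $\var g(N)\le8e^Lx^2$ for all $x$. Comparing with \eqref{eq:gmean} and summing over colors,
\begin{equation}
\var T\le56e^L\,\E T.
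\label{eq:Tvar}
\end{equation}

Put $\tau=Ln^2/d$. Then
\begin{equation}
\tau\ge\beta^2(L+D/L)\ge\beta^2(1\vee\sqrt D)=\beta^2e^{L-1}.
\label{eq:tau}
\end{equation}
We take $\beta$ large, then $\epsilon_0$ small and $d_0$ large. Since $L\le1+\frac12\log d$, we can ensure that
\[
\frac{Ln}d=\beta\Big(\frac L{\sqrt d}+\frac dk\Big)\le2,\qquad 2\epsilon_0+\frac4\beta\le\frac1{112}.
\]
If $C\le d$, the colors with $k_i\ge k/(2d)$ hold at least half of the balls. By \eqref{eq:gmean},
\[
\E T\ge\frac17\cdot\frac n2\cdot\frac{Ln}{2d}=\frac\tau{28}.
\]
If $C>k-d$, then $\sum_i(k_i-1)<d$, so the colors with $k_i\ge2$ hold at most $2d$ balls. By \eqref{eq:gmean},
\[
\E T\le\frac{2Ln^2}k+\frac{4nd}k\le\Big(2\epsilon_0+\frac4\beta\Big)\tau\le\frac\tau{112}.
\]
Decide that $C\le d$ when $T>\tau/56$. By Chebyshev's inequality, \eqref{eq:Tvar} and \eqref{eq:tau}, both error probabilities are $O(e^L/\tau)=O(\beta^{-2})$.
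\end{proof}

\section{Optimality of the estimators}
\label{sec:lb}

Throughout this section, the colors of an urn are named by a uniformly random injection into $\{1,\dots,k\}$. Given the fingerprints, the law of the sample then does not depend on the urn. So the sample can be simulated from the fingerprints alone.

We use two standard bounds on total variation:
\begin{gather}
\TV\Big(\bigotimes_m\Poi(x_m),\bigotimes_m\Poi(y_m)\Big)^2\le\sum_m(\sqrt{x_m}-\sqrt{y_m})^2,
\label{eq:tvpoi}\\
\TV(\Bin(r,q),\Bin(r+1,q))=q\max_m\PP[\Bin(r,q)=m]\le\sqrt{\frac q{r(1-q)}}.
\label{eq:tvbin}
\end{gather}
The first holds because the Hellinger affinity equals $\exp(-\frac12\sum_m(\sqrt{x_m}-\sqrt{y_m})^2)$. In the second, the equality follows from unimodality and the inequality from Fourier inversion.

\subsection{Small errors}

For $\Delta\le\sqrt k$, two urns are enough.

\begin{theorem}
\label{thm:lb-small}
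There is an absolute constant $c>0$ such that $\lambda\ge1$ is infeasible whenever $1\le\Delta\le c\sqrt{ke^{-\lambda}}$.
\end{theorem}
\begin{proof}
For $k/4\le r\le k/2$, consider the urn with $r$ colors of one ball each and one color of $k-r$ balls. The number of singleton colors seen is $\Bin(r,1-e^{-\lambda})$, and the large color is drawn $\Poi(\lambda(k-r))$ times. These two counts are independent, and given them the law of the fingerprints does not depend on $r$. By \eqref{eq:tvpoi} and \eqref{eq:tvbin}, raising $r$ by one changes the law of the sample by at most
\[
O\big((ke^{-\lambda})^{-1/2}+(\lambda/k)^{1/2}\big)=O\big((ke^{-\lambda})^{-1/2}\big)
\]
in total variation. For small $c$, the values $r=\lceil k/4\rceil$ and $r=\lceil k/4\rceil+2\Delta$ are both in range and give laws within $1/2$ of each other. The two urns differ by $2\Delta$ colors, so the two error probabilities of any estimator sum to at least $1/2$.
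\end{proof}

\subsection{Random urns from holomorphic functions}

For larger $\Delta$ we compare two random urns. In urn $\theta\in\{0,1\}$, the expected number of colors with $j$ balls will be $a_j^\theta$, apart from one extra color that brings the total to $k$. Put
\[
b^\theta_m=\sum_{j\ge1}a_j^\theta\,\PP[\Poi(\lambda j)=m].
\]
By \eqref{eq:pgf},
\begin{equation}
B(z):=\sum_{m\ge0}(b_m^0-b_m^1)z^m=\sum_{j\ge1}(a_j^0-a_j^1)\kappa(z)^j.
\label{eq:B}
\end{equation}

\begin{prop}
\label{prop:priors}
Let $\eta=10^{-4}$ and $F>0$. The ratio $\lambda$ is infeasible if there are nonnegative sequences $(a_j^0)_{j\ge1}$ and $(a_j^1)_{j\ge1}$ such that
\begin{itemize}
\item[\textup{(i)}] $\sum_jja_j^\theta=k-F$ for $\theta=0,1$;
\item[\textup{(ii)}] $\sum_jj^2a_j^\theta\le\eta\,(F^2\wedge\frac F\lambda)$ for $\theta=0,1$;
\item[\textup{(iii)}] $\sum_{m\ge1}\big(\sqrt{b_m^0}-\sqrt{b_m^1}\big)^2\le\eta$;
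\item[\textup{(iv)}] $\big|\sum_j(a_j^0-a_j^1)\big|\ge2\Delta+20\sqrt k$.
\end{itemize}
\end{prop}
\begin{proof}
Under hypothesis $\theta$, create $Z_j\sim\Poi(a_j^\theta)$ colors with $j$ balls each, independently over $j$. Let $Z=\sum_jZ_j$ and $S=\sum_jjZ_j$, and add an extra color with $(k-S)_+$ balls. If $S<k$, this is an urn of $k$ balls with $C=Z+1$. We have $\E S=k-F$, $\var S=\sum_jj^2a_j^\theta$ and $\var Z\le k$. By Chebyshev's inequality,
\begin{equation}
\PP[S\ge k]\le\eta,\qquad\PP\big[|Z-\E Z|\ge10\sqrt k\big]\le0.01.
\label{eq:conc}
\end{equation}

Draw each color with $j$ balls $\Poi(\lambda j)$ times. Let $Y$ be the count of the extra color, and let $\Phi'=(\Phi'_m)_{m\ge1}$ be the fingerprints of the other colors. By Poisson thinning, the $\Phi'_m$ are independent with laws $\Poi(b_m^\theta)$. Given $\Phi'$ and the $Z_j$, the law of $Y$ is $\Poi(\lambda(k-S)_+)$. Replace $Y$ by an independent $\Poi(\lambda F)$ variable. By \eqref{eq:tvpoi} and (ii), this changes the law of $(\Phi',Y)$ by at most
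\[
\E\Big|\sqrt{\lambda(k-S)_+}-\sqrt{\lambda F}\Big|\le\sqrt{\lambda/F}\;\E|S-\E S|\le\sqrt\eta.
\]
By (iii) and \eqref{eq:tvpoi}, the laws of $(\Phi',Y)$ under the two hypotheses are therefore within $3\sqrt\eta=0.03$.

Suppose an estimator errs with probability less than $1/4$ on every urn. Apply it to a sample simulated from $(\Phi',Y)$, with an arbitrary output if more than $k$ colors are seen. By \eqref{eq:conc}, under hypothesis $\theta$,
\[
\Big|\hat C-1-\sum_ja_j^\theta\Big|<\Delta+10\sqrt k
\]
with probability at least $0.73$. By (iv), these two events are disjoint. So the two laws are at distance at least $0.46$, a contradiction.
\end{proof}

Suitable sequences can be read off from a function that is large at the origin and nearly flat on $K_\lambda$.

\begin{lemma}
\label{lmm:function}
There is an absolute constant $c_0>0$ with the following property. Let $1/k\le\lambda\le\pi$. Let $f(w)=\sum_{j\ge0}f_jw^j$ be holomorphic on $\D$ with real coefficients, and suppose that $f(w),f'(w)\to0$ as $w\uparrow1$. Suppose also that
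\[
|f|,|f'|,|f''|,|f'''|\le1\ \text{ on }\D,\qquad|f'|,|f''|\le k^{-1/2}\ \text{ on }\kappa(\D).
\]
Then $\lambda$ is infeasible whenever $\Delta+10\sqrt k\le c_0k|f(0)|$.
\end{lemma}
\begin{proof}
Parseval's identity gives $\sum_jj^6f_j^2\lesssim1$, so $\sum_jj^2|f_j|\lesssim1$ by Cauchy--Schwarz. The conditions at $1$ give $\sum_{j\ge1}f_j=-f(0)$ and $\sum_jjf_j=0$. For a small absolute constant $\alpha>0$, put
\[
a_j^0=\alpha k\big((f_j)_++\nu_j\big),\qquad a_j^1=\alpha k\big((f_j)_-+\nu_j\big),\qquad
\nu_j=\lambda\sum_{m\ge1}m^{-7/2}\ind{j=\lceil m/\lambda\rceil}.
\]
Since $\lceil m/\lambda\rceil\le(1+\pi)m/\lambda$, we have $\sum_jja_j^\theta\lesssim\alpha k$ and $\sum_jj^2a_j^\theta\lesssim\alpha k/\lambda$. The first sum does not depend on $\theta$. For small $\alpha$, condition (i) thus holds with some $F\ge k/2$. Condition (ii) also holds, because $F^2\wedge\frac F\lambda\ge\frac k{4\lambda}$.

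The common term $\nu$ keeps $b_m^\theta$ from being too small. For $x\in[m,m+\pi]$ we have
\[
\PP[\Poi(x)=m]\ge e^{-\pi}e^{-m}m^m/m!\gtrsim m^{-1/2},
\]
and so $b_m^\theta\gtrsim\alpha\lambda km^{-4}$ for $m\ge1$. By \eqref{eq:B}, $B(z)=\alpha k(f(\kappa(z))-f(0))$. Since $|\kappa'|,|\kappa''|\lesssim\lambda\le\pi$ on $\D$, we get $|B'|,|B''|\lesssim\alpha\lambda\sqrt k$ there. By Parseval's identity,
\[
\sum_{m\ge1}\Big(\sqrt{b_m^0}-\sqrt{b_m^1}\Big)^2
\lesssim\frac1{\alpha\lambda k}\sum_{m\ge1}m^4(b_m^0-b_m^1)^2\lesssim\alpha\lambda.
\]
This gives (iii) for small $\alpha$. Finally, $|\sum_j(a_j^0-a_j^1)|=\alpha k|f(0)|$, so (iv) holds with $c_0=\alpha/2$.
\end{proof}

\subsection{Matching the harmonic measure}

We need two facts. The first comes from the partial fraction expansion of $\coth$: for $\re s>0$,
\begin{equation}
P(e^{-s})=\re\coth\frac s2=\sum_{l\in\mathbb Z}\frac{2\re s}{|s-2\pi\ii l|^2}.
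\label{eq:coth}
\end{equation}
The term $l=0$ is at least $1/\lambda$ exactly when $s\in E_\lambda$. Also $|1-e^{-s}|\le|s|$. Hence
\begin{equation}
P(w)\ge1/\lambda\quad\text{and}\quad|1-w|\le2\lambda\qquad\text{on }K_\lambda\setminus\{1\}.
\label{eq:horo}
\end{equation}
The second is the Ohsawa--Takegoshi theorem \cite{OT87} for extension from a point of the disk. We state it with the constant found in \cite{Blocki13}, although any absolute constant would do.

\begin{lemma}[\cite{OT87,Blocki13}]
\label{lmm:OT}
If $\varphi$ is subharmonic on $\D$ and $\varphi(0)>-\infty$, then there is a holomorphic function $G$ on $\D$ with $G(0)=e^{\varphi(0)/2}$ and $\int_\D|G|^2e^{-\varphi}\le\pi$. The integral is with respect to area.
\end{lemma}

\begin{theorem}
\label{thm:lb-mid}
There is an absolute constant $c\in(0,1]$ such that, for $k\ge3$, a ratio $\lambda\in[1/k,\pi]$ is infeasible whenever
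\[
\Delta+10\sqrt k\le\frac{c\,k^{1-\omega(\lambda)/2}}{\log^4k}
\qquad\text{or}\qquad
\Delta+10\sqrt k\le\frac{c\,k^{1-\lambda/2}}{(1+\lambda\log k)^3}.
\]
\end{theorem}

The first condition has the same exponent as Theorem~\ref{thm:carleman}. The second is needed when $k/\Delta$ grows too slowly to absorb a power of $\log k$.

\begin{proof}
In each case we construct a function for Lemma~\ref{lmm:function}.

\emph{First condition.} Let $\epsilon=1/\log k$ and $\lambda'=\lambda+\epsilon$. If $\lambda'\ge\pi$, then $\omega(\lambda)\ge1-\epsilon$, so $k^{1-\omega(\lambda)/2}\le\sqrt{ek}$ and the condition cannot hold. Assume therefore that $\lambda'<\pi$. Lemma~\ref{lmm:OT} with $\varphi=-u_{\lambda'}\log k$ gives $G$ with
\begin{equation}
G(0)=k^{-\omega(\lambda')/2},\qquad\int_\D|G|^2\le\pi,\qquad\int_{K_{\lambda'}}|G|^2\le\frac\pi k.
\label{eq:G}
\end{equation}
Replacing $G(w)$ by $\frac12\big(G(w)+\overline{G(\bar w)}\big)$ preserves \eqref{eq:G} and makes the coefficients real.

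Let $\rho=\frac12e^{-2\pi-1}\epsilon$, and let $V_w$ be the disk of radius $\rho$ about $e^{-\epsilon}w$. For $w\in\D$ we have $V_w\subset\D$. For $w\in K_\lambda$ we claim that $V_w\subset K_{\lambda'}$. To see this, write $w=e^{-s}$ with $s\in E_\lambda$. Since $|e^{-s-\epsilon}|\ge e^{-2\pi-1}$, each point of $V_w$ equals $e^{-s-\epsilon}(1+\xi)$ with $|\xi|\le\epsilon/2$. It therefore equals $e^{-(s+\epsilon+\zeta)}$ with $|\zeta|\le\epsilon$, and $|s+\epsilon+\zeta-\lambda'|\le\lambda'$.

Cauchy's estimates give $|G^{(r)}(e^{-\epsilon}w)|\lesssim\rho^{-r-1}\|G\|_{L^2(V_w)}$ for $0\le r\le3$. By \eqref{eq:G}, this is $O(\epsilon^{-4})$ on $\D$ and $O(\epsilon^{-4}k^{-1/2})$ on $K_\lambda$. For a small absolute constant $c_1$, the function
\[
f(w)=c_1\epsilon^4(1-w)^2G(e^{-\epsilon}w)
\]
thus satisfies the hypotheses of Lemma~\ref{lmm:function}. Lemma~\ref{lmm:omega} gives $\omega(\lambda')\le\omega(\lambda)+\epsilon$, so $f(0)\gtrsim k^{-\omega(\lambda)/2}/\log^4k$.

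\emph{Second condition.} Let $A=\frac\lambda2\log k$ and
\begin{equation}
f(w)=\frac{c_1}{(1+A)^3}\,(1-w)^6\exp\Big(-A\,\frac{1+w}{1-w}\Big).
\label{eq:inner}
\end{equation}
Each differentiation lowers the power of $1-w$ by at most two and contributes a factor $O(1+A)$. For small $c_1$ we therefore have $|f^{(r)}|\le e^{-AP}$ on $\D$ for $0\le r\le3$, and $f,f'$ tend to $0$ at $1$. We have $e^{-AP}\le1$ on $\D$, and $e^{-AP}\le k^{-1/2}$ on $\kappa(\D)$ by \eqref{eq:horo}. So Lemma~\ref{lmm:function} applies, with $f(0)=c_1(1+A)^{-3}k^{-\lambda/2}$.
\end{proof}

\subsection{Errors close to half the urn}

Now one urn must consist almost entirely of singletons, and the other almost entirely of large colors. We start from these two extremes and hide their difference by a small perturbation. The next lemma, proved in Appendix~\ref{app:aux}, supplies it.

\begin{lemma}
\label{lmm:W}
Let $W(s)=s^4(1+s)^{-3}e^{-1/s}$. There is an absolute constant $c_2$ such that, for every $A>0$ and $w\in\D$,
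\[
A\,W\Big(\frac{1-w}A\Big)=1-w+\sum_{j\ge0}H_jw^j,
\]
where the $H_j$ are real, $\sum_jH_j=0$, $\sum_j|H_j|\le c_2A$ and $\sum_jj|H_j|\le c_2$.
\end{lemma}

\begin{theorem}
\label{thm:lb-large}
For $1\le\Delta\le k/2$ and $d=k-2\Delta+1$,
\[
n^*(k,\Delta)\gtrsim\sqrt d+\frac{d^2}{k\log(2+d^3/k^2)}.
\]
\end{theorem}
\begin{proof}
First compare an urn of $k$ singletons with an urn of $d$ colors, each having at most $\lceil k/d\rceil$ balls. Since $k-d=2\Delta-1$, no integer is within $\Delta-1$ of both counts. In either urn, $n$ draws contain a repeated color with probability at most $\binom n2\frac2d\le n^2/d$. Without a repeat, the fingerprints are the same. Hence $n^*\ge\sqrt{0.8d}$.

Let $D=d^3/k^2$. Since $d^2/k=\sqrt{dD}$, it remains to prove $n^*\gtrsim d^2/(k\log D)$ when $D$ exceeds a large absolute constant. Put $c_3=2+2c_2$ and
\[
M=\Big\lceil\frac{2c_3k}d\Big\rceil,\qquad L=\log\frac k{M^3},\qquad A=\frac1{M^2},\qquad\lambda=\frac A{2L},\qquad F=\frac kM.
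\]
Then $M\asymp k/d$ and $e^L\asymp D$, so we may assume that $L$ is large. By Lemma~\ref{lmm:W},
\[
J(w):=(w+w^2+\dots+w^M)\,A\,W\Big(\frac{1-w}A\Big)=w-w^{M+1}+\sum_{j\ge1}r_jw^j,
\]
where
\[
\sum_jr_j=0,\qquad\|r\|_1\le c_2MA=\frac{c_2}M,\qquad\sum_jj|r_j|\le c_2M^2A+c_2M\le2c_2M.
\]
Set $k'=(k-F)/(1+\frac12\|r\|_1)$ and
\[
a_j^0=\frac{k'}j\big(\ind{j=1}+(r_j)_+\big),\qquad a_j^1=\frac{k'}j\big(\ind{j=M+1}+(r_j)_-\big).
\]

We check the conditions of Proposition~\ref{prop:priors}. Condition (i) holds because $\sum_jr_j=0$. For (ii), we have $\sum_jj^2a_j^\theta\le c_3kM$, whereas $F^2=kMe^L$ and $F/\lambda=2kML$. For (iv),
\[
\sum_j(a_j^0-a_j^1)\ge k'\Big(1-\frac{1+c_2}M\Big)\ge k\Big(1-\frac{c_3}M\Big)\ge k-\frac d2=2\Delta+\frac d2-1.
\]
This exceeds $2\Delta+20\sqrt k$, because $d=D^{1/3}k^{2/3}$ and $D$ is large.

For (iii), note that $|W(s)|\le|s|e^{-\re(1/s)}$ when $\re s>0$. On $\kappa(\D)$, the bounds \eqref{eq:horo} give $\re\frac1{1-w}=\frac{1+P(w)}2\ge\frac1{2\lambda}$ and $|1-w|\le2\lambda$. Hence $|J(w)/w|\le2\lambda Me^{-L}$ there. Differentiating \eqref{eq:B}, we find that on $\D$,
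\[
|B'(z)|=k'\Big|\kappa'(z)\frac{J(\kappa(z))}{\kappa(z)}\Big|\le2\lambda^2kMe^{-L}=\frac1{2L^2}.
\]
Cauchy--Schwarz and Parseval's identity now give
\[
\sum_{m\ge1}\Big(\sqrt{b_m^0}-\sqrt{b_m^1}\Big)^2\le\sum_{m\ge1}|b_m^0-b_m^1|\le\frac\pi{\sqrt6}\sup_\D|B'|\le\frac1{L^2}\le\eta.
\]

So $\lambda$ is infeasible. Since $\lambda k=Me^L/(2L)\ge400$, the comparison \eqref{eq:depoisson} gives $n^*\ge\lambda k/2\asymp d^2/(k\log D)$.
\end{proof}

\section{Proof of the results in Table~\ref{tab:main}}
\label{sec:table}

For $\Delta\le k/2$, the quantity $n^*(k,\Delta)$ is positive, finite and nonincreasing in $\Delta$. We may therefore assume that $k$ exceeds an absolute constant.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
(a) Take $\lambda=\log(k/\Delta^2)+6$. By Theorem~\ref{thm:sinc} and \eqref{eq:round}, the error probability is at most $4e^{-6+\pi^2/6}<0.09$. So $\lambda$ is feasible.

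Next take $\lambda=\log(c^2k/\Delta^2)$, with $c$ from Theorem~\ref{thm:lb-small}. If $\lambda\ge1$, it is infeasible. If $\lambda<1$, the claimed lower bound is trivial. In both directions, \eqref{eq:depoisson} costs only $O(\sqrt{k\log k})$.

(b) Write $x=2\log(k/\Delta)$ and $\gamma=x/\log k\in(0,1]$, so that $\Delta=k^{1-\gamma/2}$. By Lemma~\ref{lmm:omega}, the function $\omega^{-1}(t)/t$ extends continuously to $[0,1]$, takes values in $[1,\pi]$, and equals $1$ at $t=0$.

We claim that for every $\Delta\in[\sqrt k,k/2]$, the ratio
\begin{equation}
\lambda_+=\omega^{-1}\Big(1\wedge\gamma\big(1+\tfrac{\log200}x\big)\Big)
\label{eq:lambdaplus}
\end{equation}
is feasible. If $\lambda_+<\pi$, Theorem~\ref{thm:carleman} gives mean squared error at most $\Delta^2/50$, and \eqref{eq:round} applies. If $\lambda_+=\pi$, Theorem~\ref{thm:sinc} and \eqref{eq:round} give error probability at most $0.08k/(\sqrt k-\frac12)^2\le0.09$. When $\Delta=o(k)$ we have $x\to\infty$, so $\lambda_+=(1+o(1))\omega^{-1}(\gamma)$. Since $\gamma k\to\infty$, the upper bound follows from \eqref{eq:depoisson}.

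For the lower bound, fix $\delta\in(0,1)$ and put $\lambda_-=(1-\delta)\omega^{-1}(\gamma)$. It suffices to show that $\lambda_-$ is infeasible for large $k$. By passing to subsequences we may assume that $\gamma\to\gamma_0$. Note that $\Delta+10\sqrt k\le11\Delta$.
\begin{itemize}
\item If $\gamma_0>0$, then $\gamma-\omega(\lambda_-)$ has a positive limit. So $k^{1-\omega(\lambda_-)/2}/\Delta$ grows as a power of $k$, and the first condition of Theorem~\ref{thm:lb-mid} holds.
\item If $\gamma_0=0$, then eventually $\lambda_-\le(1-\delta/2)\gamma$. The second condition holds because
\[
\frac{k^{1-\lambda_-/2}}{\Delta\,(1+\lambda_-\log k)^3}\ge\frac{e^{\delta x/4}}{(1+x)^3}\to\infty.\qedhere
\]
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
\emph{The case $\sqrt k\le\Delta\le k/4$.} Here $x\ge2\log4$, so \eqref{eq:lambdaplus} gives $\lambda_+\lesssim\gamma$ and $n^*\lesssim\gamma k$. Conversely, there is an absolute constant $\epsilon_1>0$ such that $n^*\ge\gamma k/2$ whenever $\sqrt k\le\Delta\le\epsilon_1k$. Otherwise a sequence of counterexamples with $\Delta/k\to0$ would contradict Theorem~\ref{thm:sharp}(b). For $\epsilon_1k\le\Delta\le k/4$, Theorem~\ref{thm:lb-large} gives $n^*\gtrsim k/\log k\asymp\gamma k$.

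\emph{The case $\Delta\le\sqrt k$.} Combine Theorem~\ref{thm:sharp}(a) with $n^*(k,\Delta)\ge n^*(k,\lceil\sqrt k\rceil)\gtrsim k$.

\emph{The case $k/4\le\Delta\le k/2$.} The lower bound is Theorem~\ref{thm:lb-large}. If $d\ge\epsilon_0k$, the upper bound follows from $n^*(k,\Delta)\le n^*(k,\lfloor k/4\rfloor)\lesssim k/\log k$.

Otherwise, run the test of Theorem~\ref{thm:test} with $d\vee d_0$ in place of $d$. Output $\Delta$ if it decides for few colors, and $k-\Delta+1$ if it decides for many. The first output errs only if $C>k-d$, and the second only if $C\le d$. So the estimator errs with probability at most $0.09$. Since $L\asymp\log(2+D)$, the bound follows from \eqref{eq:depoisson}.
\end{proof}

Finally, the upper bounds in \eqref{eq:mse} are Theorems~\ref{thm:carleman} and~\ref{thm:sinc}. If $\lambda$ is infeasible for $(k,\Delta)$, then $R^*(k,\lambda)\ge\Delta^2/4$. The lower bounds follow by taking the largest $\Delta$ allowed by the first condition of Theorem~\ref{thm:lb-mid} when $\lambda<\pi$, and by Theorem~\ref{thm:lb-small} when $\lambda\ge\pi$.

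\appendix
\section{Other sampling models}
\label{app:model}

We first justify \eqref{eq:depoisson}, following \cite[Appendix A]{WY18}. Let $N\sim\Poi(\lambda k)$. By Chebyshev's inequality, $\PP[|N-\lambda k|>10\sqrt{\lambda k}]\le0.01$. Given $\lceil\lambda k+10\sqrt{\lambda k}\rceil$ draws, we can generate $N$ and run a Poisson-model estimator on the first $N$ draws. Conversely, if $n^*\le\lambda k-10\sqrt{\lambda k}$, we can run a fixed-size estimator on the first $n^*$ of $N$ draws. In each direction the error probability rises by at most $0.01$.

Let $n_H^*(k,\Delta)$ be the analogue of $n^*(k,\Delta)$ for draws without replacement.

\begin{corollary}
\label{cor:without}
For all $1\le\Delta\le k/2$ we have $n_H^*(k,\Delta)\asymp k\wedge n^*(k,\Delta)$. If $k^{1-o(1)}\le\Delta=o(k)$, then $n_H^*(k,\Delta)=(2+o(1))\frac k{\log k}\log\frac k\Delta$.
\end{corollary}
\begin{proof}
Draws with replacement can be simulated from the same number of draws without replacement, so $n_H^*\le k\wedge n^*$.

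For the lower bounds, observe each ball independently with probability $\lambda\le1/2$. The sample size has mean $\lambda k$ and variance at most $\lambda k$, so the second line of \eqref{eq:depoisson} holds for $n_H^*$. A color with $j$ balls is now seen $\Bin(j,\lambda)$ times. With $b_m^\theta$ defined accordingly, \eqref{eq:B} holds for $\kappa(z)=1-\lambda(1-z)$. On the new set $\kappa(\D)$,
\begin{equation}
|1-w|\le2\lambda,\qquad\re\frac1{1-w}\ge\frac1{2\lambda},\qquad P(w)\ge\frac{1-\lambda}\lambda.
\label{eq:horo-bin}
\end{equation}
The arguments of Section~\ref{sec:lb} change as follows.

In Proposition~\ref{prop:priors}, replace $Y\sim\Bin((k-S)_+,\lambda)$ by an independent $\Bin(\lceil F\rceil,\lambda)$ variable. We have $|S-\E S|\le F/2$ except with probability $4\eta$. By \eqref{eq:tvbin}, the replacement costs at most
\[
4\eta+2\sqrt{\lambda/F}\,\big(\E|S-\E S|+1\big)\le4\eta+4\sqrt\eta.
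\]
Here $\lambda/F\le\eta$ by (ii), since (iv) forces $\sum_jj^2a_j^\theta\ge1$ for some $\theta$. The two laws are then within $8\eta+9\sqrt\eta<0.46$, so the proposition still holds.

In Lemma~\ref{lmm:function}, we need $\PP[\Bin(\lceil m/\lambda\rceil,\lambda)=m]\gtrsim m^{-1/2}$. This follows from Chebyshev's inequality, because the distribution has mode $m$ and variance at most $m+1$.

In \eqref{eq:inner}, take $A=\frac\lambda{2(1-\lambda)}\log k$. By \eqref{eq:horo-bin}, the hypotheses of Lemma~\ref{lmm:function} hold. Let $\sqrt k\le\Delta=o(k)$ and choose $\frac\lambda{1-\lambda}=(1-\delta)\gamma$, in the notation of Section~\ref{sec:table}. Then $kf(0)/\Delta\gtrsim e^{\delta x/2}(1+x)^{-3}\to\infty$. Since $\delta$ is arbitrary,
\begin{equation}
n_H^*(k,\Delta)\ge(1-o(1))\frac{\gamma k}{1+\gamma}.
\label{eq:lb-without}
\end{equation}
For fixed $\gamma$ this agrees with the exponent in \cite{PW19}. For $\gamma\to0$ it proves the second claim.

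Theorem~\ref{thm:lb-large} holds for $n_H^*$ with the same proof, using \eqref{eq:horo-bin} in place of \eqref{eq:horo}. Its collision bound is unchanged, since two draws still share a color with probability at most $2/d$. Combining that theorem with \eqref{eq:lb-without} as in Section~\ref{sec:table} gives $n_H^*\gtrsim n^*$ for $\Delta\ge\sqrt k$. Monotonicity gives $n_H^*\gtrsim k$ for smaller $\Delta$.
\end{proof}

\section{Proofs of the analytic lemmas}
\label{app:aux}

\begin{proof}[Proof of Lemma~\ref{lmm:omega}]
We use Lindel\"of's form of the minimum principle. On the domains below, a superharmonic function is nonnegative if it is bounded below and has nonnegative lower limits at all but finitely many boundary points. Let $0<\lambda<\pi$.

By \eqref{eq:horo}, this principle gives $u_\lambda\le\lambda P$ on $\Omega_\lambda$. Hence $\omega(\lambda)\le\lambda$.

If $|\im s|\le\pi$ and $0<\re s\le2\lambda$, the terms $l\ne0$ in \eqref{eq:coth} sum to at most
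\[
2\sum_{l\ge1}\frac{4\lambda}{\pi^2(2l-1)^2}=\lambda.
\]
The term $l=0$ is at most $1/\lambda$ outside the interior of $E_\lambda$. So $P$ is bounded on $\Omega_\lambda$, and $P\le\lambda+1/\lambda$ on $\partial K_\lambda\setminus\{1\}$. Since $P$ vanishes on $\T\setminus\{1\}$, we get $P\le(\lambda+1/\lambda)u_\lambda$ on $\Omega_\lambda$. Hence $\omega(\lambda)\ge\lambda/(1+\lambda^2)$.

Next we show that
\begin{equation}
\frac\lambda{\lambda'}\,\omega(\lambda')\le\omega(\lambda)<\omega(\lambda')\qquad\text{for }0<\lambda<\lambda'\le\pi.
\label{eq:compare}
\end{equation}
The function $u_\lambda(e^{-s})$ is nonnegative and superharmonic for $\re s>0$, and equals $1$ on $E_\lambda\setminus\{0\}$. On the right half-plane with $E_\lambda$ removed, $\re(2\lambda/s)$ is bounded and harmonic. Away from $s=0$, it equals $1$ on $\partial E_\lambda$ and $0$ on the imaginary axis. Thus $u_\lambda(e^{-s})\ge1\wedge\re(2\lambda/s)$, and so $u_\lambda\ge\lambda/\lambda'$ on $K_{\lambda'}\setminus\{1\}$.

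If $\lambda'<\pi$, the minimum principle on $\Omega_{\lambda'}$ gives $u_\lambda\ge(\lambda/\lambda')u_{\lambda'}$. Moreover, $u_{\lambda'}-u_\lambda$ is harmonic on $\Omega_{\lambda'}$, zero on $\T\setminus\{1\}$ and positive on $\partial K_{\lambda'}\setminus\{1\}$. It is therefore positive at $0$.

If $\lambda'=\pi$, then $u_\lambda\ge\lambda/\pi$ on the circle $|w|=e^{-\pi}$, so $u_\lambda(0)\ge\lambda/\pi$ by superharmonicity. Also $u_\lambda(0)<1$ by the strong maximum principle. This proves \eqref{eq:compare}.

Taking $\lambda'=\pi$ in \eqref{eq:compare} gives $\omega(\lambda)\ge\lambda/\pi$. Finally,
\[
0<\omega(\lambda')-\omega(\lambda)\le\frac{\omega(\lambda)}\lambda(\lambda'-\lambda)\le\lambda'-\lambda.
\]
Together with $0<\omega(\lambda)\le\lambda$ and $\omega(\pi)=1$, this proves the remaining claims.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lmm:W}]
Let $R(s)=W(s)-s+4$. For $|s|>1$,
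\[
W(s)=s(1+1/s)^{-3}e^{-1/s}=s-4+O(1/s)\qquad(s\to\infty),
\]
so $R$ is holomorphic in $|s|>1$ and vanishes at infinity. On $\{\re s>0,\ |s|\le2\}$ we have $|e^{-1/s}|\le1$, and the factor $s^4$ keeps $R$, $R'$ and $R''$ bounded. Hence $|R(s)|+|R''(s)|\lesssim1/(1+|s|)$ for $\re s>0$.

The Paley--Wiener theorem \cite[Theorem 19.2]{Rudin87} states that a holomorphic function on $\re s>0$ with uniformly bounded $L^2$ norms on vertical lines is the Laplace transform of a function in $L^2(0,\infty)$. So $R(s)=\int_0^\infty\sigma(t)e^{-st}\dd t$ with $\sigma\in L^2$. The same theorem applies to $R''$, which is the transform of $t^2\sigma(t)$. By uniqueness of the Laplace transform, $t^2\sigma\in L^2$. Cauchy--Schwarz then shows that
\[
c_2:=4+\int_0^\infty(1+t)|\sigma(t)|\dd t<\infty.
\]
Put $s=(1-w)/A$. Since $e^{-t(1-w)/A}$ is the generating function of $\Poi(t/A)$, the expansion in the lemma holds with
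\[
H_j=A\Big(-4\cdot\ind{j=0}+\int_0^\infty\sigma(t)\,\PP[\Poi(t/A)=j]\dd t\Big).
\]
Hence $\sum_j|H_j|\le c_2A$ and $\sum_jj|H_j|\le\int_0^\infty t|\sigma(t)|\dd t\le c_2$. The $H_j$ are real because $W$ is real on the positive axis. Letting $w\uparrow1$ gives $\sum_jH_j=0$.
\end{proof}

\begin{thebibliography}{CCMN00}

\bibitem[Aiz93]{Aizenberg93}
L.~Aizenberg. \emph{Carleman's Formulas in Complex Analysis}. Kluwer, 1993.

\bibitem[BF93]{BF93}
J.~Bunge and M.~Fitzpatrick. Estimating the number of species: a review. \emph{J. Amer. Statist. Assoc.}, 88:364--373, 1993.

\bibitem[BGY26]{BGY26}
J.~Bao, M.~Gao, and P.~Yao. Optimal quantum junta testing. arXiv:2609.37926, 2026.

\bibitem[B{\l}o13]{Blocki13}
Z.~B{\l}ocki. Suita conjecture and the Ohsawa--Takegoshi extension theorem. \emph{Invent. Math.}, 193:149--158, 2013.

\bibitem[CCMN00]{CCMN00}
M.~Charikar, S.~Chaudhuri, R.~Motwani, and V.~Narasayya. Towards estimation error guarantees for distinct values. In \emph{Proc. PODS}, 2000.

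\bibitem[CJKL22]{CJKL22}
C.~L. Canonne, A.~Jain, G.~Kamath, and J.~Li. The price of tolerance in distribution testing. In \emph{Proc. COLT}, 2022. arXiv:2106.13414.

\bibitem[Eri26]{Eriksson26}
E.~Eriksson. The unseen species problem revisited. arXiv:2602.08769, 2026.

\bibitem[FH25]{FH25}
R.~Ferreira Pinto Jr. and N.~Harms. Testing support size more efficiently than learning histograms. In \emph{Proc. STOC}, 2025.

\bibitem[GM05]{GM05}
J.~B. Garnett and D.~E. Marshall. \emph{Harmonic Measure}. Cambridge University Press, 2005.

\bibitem[Goo49]{Goodman49}
L.~A. Goodman. On the estimation of the number of classes in a population. \emph{Ann. Math. Statist.}, 20:572--579, 1949.

\bibitem[JPW20]{JPW20}
S.~Jana, Y.~Polyanskiy, and Y.~Wu. Extrapolating the profile of a finite population. In \emph{Proc. COLT}, 2020. arXiv:2005.10561.

\bibitem[KMSS26]{KMSS26}
C.~Kayal, F.~Magniez, S.~Sen, and D.~Szab\'o. Quantum query lower bounds from classical moment matching. arXiv:2611.05117, 2026.

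\bibitem[OT87]{OT87}
T.~Ohsawa and K.~Takegoshi. On the extension of $L^2$ holomorphic functions. \emph{Math. Z.}, 195:197--204, 1987.

\bibitem[PSW17]{PSW17}
Y.~Polyanskiy, A.~T. Suresh, and Y.~Wu. Sample complexity of population recovery. In \emph{Proc. COLT}, 2017.

\bibitem[PW19]{PW19}
Y.~Polyanskiy and Y.~Wu. Dualizing Le Cam's method for functional estimation, with applications to estimating the unseens. arXiv:1902.05616, 2019.

\bibitem[RRSS09]{RRSS09}
S.~Raskhodnikova, D.~Ron, A.~Shpilka, and A.~Smith. Strong lower bounds for approximating distribution support size and the distinct elements problem. \emph{SIAM J. Comput.}, 39:813--842, 2009.

\bibitem[Rud87]{Rudin87}
W.~Rudin. \emph{Real and Complex Analysis}. McGraw-Hill, third edition, 1987.

\bibitem[VV11]{VV11}
G.~Valiant and P.~Valiant. Estimating the unseen: an $n/\log(n)$-sample estimator for entropy and support size, shown optimal via new CLTs. In \emph{Proc. STOC}, 2011.

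\bibitem[Wan26]{Wang26}
Q.~Wang. Optimal support size testing. arXiv:2610.18723, 2026.

\bibitem[WY18]{WY18}
Y.~Wu and P.~Yang. Sample complexity of the distinct elements problem. \emph{Math. Stat. Learn.}, 1:37--72, 2018. arXiv:1612.03375.

\bibitem[WY19]{WY19}
Y.~Wu and P.~Yang. Chebyshev polynomials, moment matching, and optimal estimation of the unseen. \emph{Ann. Statist.}, 47:857--883, 2019.

\end{thebibliography}

\end{document}
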